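\documentclass[a4paper,10pt]{amsart}
\usepackage{a4wide,amssymb,mathrsfs,enumerate}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\Sg}{\mathscr S}
\newcommand{\E}{\mathsf E}
\newcommand{\Pj}{\mathsf P}
\newcommand{\Mx}{\mathsf M}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Sharp stability for sticky particles]
{Sharp stability of the velocity in the one-dimensional sticky particle system}
\author{Claude}
\date{Autonomous unpublished manuscript}
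\keywords{Pressureless Euler system, sticky particles, Wasserstein distance, backward martingales, Carleson embedding}

\begin{document}

\begin{abstract}
We determine, up to multiplicative constants, the modulus of continuity with which the velocity of the one-dimensional sticky particle system depends on the initial data. The error is measured in $L^q$ with respect to time and in $L^p$ with respect to mass, for all $p$ and $q$. The case $p=q=2$ refines an estimate of Natile and Savar\'e.

For $1<p<\infty$ the modulus is a power, except in the range $p\le q<2$, where a logarithmic factor with exponent $1-q/2$ is necessary and sufficient. For $p=1$ there is no modulus on bounded sets, but any higher integrability of the velocities gives an optimal log-Lipschitz estimate. We also extend the sticky particle semigroup to velocities that are merely integrable.

The proofs follow the collision times along a segment of initial data and sum their contributions by a Carleson inequality on the tree of clusters.
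\end{abstract}
\maketitle

\section{Introduction}

The pressureless Euler system
\begin{equation}\label{eq:Euler}
 \partial_t\rho+\partial_x(\rho v)=0,\qquad
 \partial_t(\rho v)+\partial_x(\rho v^2)=0
 \qquad\text{in }\R\times(0,+\infty)
\end{equation}
is the continuum description of the sticky particle system (SPS) of \textsc{Zeldovich} \cite{Z}. Point masses travel at constant speed until they meet, and then continue as one particle carrying their total mass and momentum. Measure solutions were constructed by \textsc{E, Rykov \& Sinai} \cite{ERS} and by \textsc{Brenier \& Grenier} \cite{BG}. \textsc{Huang \& Wang} \cite{HW} proved uniqueness of entropy solutions for bounded velocities, and \textsc{Hynd \& Kim} \cite{HK} have recently done so for data with finite energy and finite second moment.

Our starting point is the stability theorem of \textsc{Natile \& Savar\'e} \cite[Theorems 2.2 and 2.3]{NS}. They compare two solutions $\mu^\ell_t=(\rho^\ell_t,\rho^\ell_tv^\ell_t)$, $\ell=0,1$, with data $\bar\mu^\ell$, through the Wasserstein distance $W_p$ of the masses and the $L^p$ distance $U_p$ of the velocities along the monotone coupling. For the masses they obtain, for every $p\ge1$,
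\begin{equation}\label{eq:NS1}
 W_p(\rho^0_t,\rho^1_t)\le W_p(\bar\rho^0,\bar\rho^1)+t\,U_p(\bar\mu^0,\bar\mu^1).
\end{equation}
Velocities jump at collisions, so they can only be compared after an integration in time. Using results of \textsc{Savar\'e} on evolution inequalities in Hilbert spaces (see \cite{S}), they prove
\begin{equation}\label{eq:NS2}
 \int_0^TU_2^2(\mu^0_t,\mu^1_t)\dd t\le C(1+T)\big([\bar\mu^0]_2+[\bar\mu^1]_2\big)
 \big(W_2(\bar\rho^0,\bar\rho^1)+U_2(\bar\mu^0,\bar\mu^1)\big),
\end{equation}
where $[\mu]_2^2=\int(x^2+v^2)\dd\rho$. They also construct an evolution semigroup on data with finite $p$-th moments, for $p\ge2$.

This Hilbertian approach was simplified by \textsc{Cavalletti, Sedjro \& Westdickenberg} \cite{CSW}. It was carried over to interacting particles by \textsc{Brenier, Gangbo, Savar\'e \& Westdickenberg} \cite{BGSW} and to alignment models by \textsc{Galtung} \cite{G}. Wasserstein estimates for the \emph{mass} are known in other settings too: see \textsc{Jourdain \& Reygner} \cite{JR} for several types of particles and \textsc{Cao, Huang \& Tang} \cite{CHT} for nonlinear velocity laws. For the \emph{velocity} we know of no counterpart of \eqref{eq:NS2} outside the $L^2$ framework.

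We find here the optimal bound for $\int_0^TU_p^q\dd t$, for all $p$ and $q$ (Theorems \ref{thm:main} and \ref{thm:sharp}). For instance, suppose that the initial velocities are bounded by $M$ in $L^p$, and let $\delta\le MT$ be the right-hand side of \eqref{eq:NS1} at $t=T$. Then
\begin{equation}\label{eq:intro}
 \int_0^TU_p^p(\mu^0_t,\mu^1_t)\dd t\le C_p\,M^{p-1}\delta\,
 \Big(\log\frac{eMT}{\delta}\Big)^{(1-p/2)_+},\qquad 1<p<\infty .
\end{equation}
The logarithm cannot be removed, so the obvious analogue of \eqref{eq:NS2} is false for $p<2$. For $p=1$ no estimate of this kind holds. If, however, the velocities are bounded in some $L^r$ with $r>1$, then
\begin{equation}\label{eq:intro1}
 \int_0^TU_1(\mu^0_t,\mu^1_t)\dd t\le C_r\,\delta\log\frac{eMT}{\delta},
\end{equation}
and this is again optimal (Theorem \ref{thm:one}). For bounded positions and velocities, \eqref{eq:NS2} and H\"older's inequality only give $\delta^{1/4}$ in place of $\delta\log(1/\delta)$. To cover the range $p<2$ we extend the semigroup to all $p\ge1$ (Theorem \ref{thm:semigroup}).

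The Lagrangian velocity is the conditional expectation of the initial velocity given the present position, and is therefore a backward martingale. This description goes back to \textsc{Dermoune} \cite{D}; see also \textsc{Moutsinga} \cite{M} and \textsc{Hynd} \cite{H}. We join two data by a segment and use that the derivative of the position along the segment is governed by a backward martingale as well. Moving the data along a path and following the shifts of the discontinuities is a familiar device in front tracking (\textsc{Bressan \& Colombo} \cite{BC}; compare \cite{JR}). For $p\ge2$, martingale inequalities and an interpolation in time, in the spirit of \cite{S}, are enough.

The range $p<2$ needs a different argument, because weak collisions are no longer negligible. We subtract from the velocity its average over the recent past. What remains is the deviation of a \emph{monotone} function from its averages on the clusters. Monotonicity forces a Carleson packing condition on the tree of collisions, however unbalanced the tree may be, and this allows us to sum over all collisions.

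\subsection*{Plan of the paper}
Section \ref{sec:main} contains the notation and the statements. In Section \ref{sec:tools} we study the projection on monotone functions and prove the inequalities on collision trees. The estimates for finitely many particles are derived in Section \ref{sec:discrete}. Section \ref{sec:lagr} treats Lagrangian solutions with integrable data. In Section \ref{sec:end} we pass to the limit and give the examples that prove optimality.

\section{Main results}\label{sec:main}

\subsection*{Monotone rearrangements and Lagrangian pairs}
We write $\|\cdot\|_p$ for the norm of $L^p(0,1)$ and $\av fI$ for the mean of $f$ on an interval $I$. As in \cite{NS}, for $1\le p<\infty$ let $\cV_p$ be the set of pairs $\mu=(\rho,\rho v)$, where $\rho$ is a probability measure on $\R$ with finite $p$-th moment and $v\in L^p_\rho(\R)$. The \emph{Lagrangian pair} $(X,V)$ of $\mu$ is
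\[
 X(w):=\inf\{x:\rho((-\infty,x])>w\},\qquad V(w):=v(X(w)),\qquad w\in(0,1).
\]
It determines $\mu$, and we set
\[
 W_p(\rho^0,\rho^1)=\|X^0-X^1\|_p,\qquad U_p(\mu^0,\mu^1)=\|V^0-V^1\|_p,\qquad D_p^p=W_p^p+U_p^p .
\]
We call $\mu$ \emph{discrete} if $\rho$ has finite support.

Let $\K$ be the cone of nondecreasing functions in $L^1(0,1)$. For $X\in\K$, let $\Omega_X$ be the open set where $X$ is locally constant, and let $\E_X$ be the conditional expectation given $X$. This operator replaces a function by its mean on each component of $\Omega_X$ and leaves it unchanged elsewhere. The Lagrangian pairs of $\cV_p$ are exactly the $(X,V)\in L^p\times L^p$ with $X\in\K$ and $\E_XV=V$.

For $f\in L^1(0,1)$ with primitive $F(w)=\int_0^wf$, let $\Pj f$ be the right derivative of the convex envelope $F^{**}$. Given $\bar\mu\in\cV_1$ with Lagrangian pair $(\bar X,\bar V)$, we define $\Sg_t\bar\mu$ as the element with Lagrangian pair
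\begin{equation}\label{eq:def}
 X(t):=\Pj(\bar X+t\bar V),\qquad V(t):=\E_t\bar V,\qquad\text{where }\E_t:=\E_{X(t)} .
\end{equation}
By \cite[Theorems 2.6, 3.1 and 4.2]{NS}, this is the sticky particle evolution when $\bar\mu$ is discrete, and it is the semigroup of \cite{NS} when $\bar\mu\in\cV_2$.

\subsection*{The optimal modulus of continuity}
For $\alpha,\beta\in[0,1]$ put
\begin{equation}\label{eq:omega}
 \omega_{p,q}(\alpha,\beta):=
 \begin{cases}
 (\alpha+\beta)^{q/p}&\text{if }q<p,\\
 \alpha\big(\log(e/\alpha)\big)^{1-q/2}+\beta&\text{if }p\le q<2,\\
 \alpha+\beta&\text{if }q\ge\max\{p,2\}.
 \end{cases}
\end{equation}
Expressions containing logarithms are extended by continuity at $0$. Given $\bar\mu^0,\bar\mu^1\in\cV_p$ and $M,T>0$, we write $\mu^\ell_t=\Sg_t\bar\mu^\ell$ and
\begin{equation}\label{eq:ab}
 \alpha:=\min\Big\{1,\frac{W_p(\bar\rho^0,\bar\rho^1)}{MT}\Big\},\qquad
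 \beta:=\min\Big\{1,\frac{U_p(\bar\mu^0,\bar\mu^1)}{M}\Big\}.
\end{equation}

\begin{theorem}[Stability of the velocity]\label{thm:main}
Let $1<p<\infty$ and $1\le q<\infty$. If $\bar\mu^0,\bar\mu^1\in\cV_p$ and $\|\bar V^\ell\|_p\le M$ for $\ell=0,1$, then for every $T>0$
\begin{equation}\label{eq:main}
 \int_0^TU_p^q(\mu^0_t,\mu^1_t)\dd t\le C_{p,q}\,TM^q\,\omega_{p,q}(\alpha,\beta).
\end{equation}
\end{theorem}

For $p=q=2$ the right-hand side is at most $CM(W_2+TU_2)$, with the distances evaluated on the data. This contains \eqref{eq:NS2}. Moreover, the moments of the positions have disappeared, and the bound is uniform in $T$ when $\bar V^0=\bar V^1$.

\begin{theorem}[The endpoint $p=1$]\label{thm:one}
Let $1<r\le\infty$ and $\bar\mu^0,\bar\mu^1\in\cV_1$, with $\|\bar V^\ell\|_r\le M$ for $\ell=0,1$. Define $\alpha,\beta$ by \eqref{eq:ab} with $p=1$, and let $\eps:=\min\{1,\alpha+\beta\}$. Then
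\begin{equation}\label{eq:one}
 \int_0^TU_1(\mu^0_t,\mu^1_t)\dd t\le C_r\,TM\,\eps\log(e/\eps).
\end{equation}
\end{theorem}

The substitution $(t,X,V)\mapsto(t/T,X/(MT),V/M)$ preserves \eqref{eq:def}. It is therefore enough to prove these estimates, and to test their optimality, when $M=T=1$.

\begin{theorem}[Optimality]\label{thm:sharp}
Let $\alpha,\beta\in[0,1]$.
\begin{enumerate}[(a)]
\item For $1<p<\infty$ and $1\le q<\infty$ there are discrete data with $|\bar V^\ell|\le1$, $W_p(\bar\rho^0,\bar\rho^1)\le\alpha$ and $U_p(\bar\mu^0,\bar\mu^1)\le\beta$ such that
\[
 \int_0^1U_p^q(\mu^0_t,\mu^1_t)\dd t\ge c_{p,q}\,\omega_{p,q}(\alpha,\beta),\qquad c_{p,q}>0.
\]
\item The same holds for $p=q=1$, with lower bound $c\,\eps\log(e/\eps)$, where $\eps=\min\{1,\alpha+\beta\}$.
\item If $p\in\{1,\infty\}$ and $\alpha+\beta>0$, there are discrete data with $\|\bar V^\ell\|_p\le1$, $W_p(\bar\rho^0,\bar\rho^1)\le\alpha$ and $U_p(\bar\mu^0,\bar\mu^1)\le\beta$ such that $U_p(\mu^0_t,\mu^1_t)\ge\frac12$ for a.e.\ $t\in(\frac14,\frac12)$.
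\end{enumerate}
\end{theorem}

No modulus exists for $q=\infty$ either (Example \ref{ex:two}). Thus the dependence on $\alpha$ and $\beta$ is determined for all $p,q\in[1,\infty]$. We make no claim about the best constants.

\subsection*{The semigroup for integrable velocities}
For $p\ge2$, the following properties, except for \eqref{eq:energy}, are contained in \cite[Theorem 2.3]{NS}. For $p<2$ the kinetic energy may be infinite, and \eqref{eq:energy} is what gives a meaning to the flux $\rho v^2$.

\begin{theorem}[The evolution in $\cV_p$, $p\ge1$]\label{thm:semigroup}
Let $1\le p<\infty$, $\bar\mu\in\cV_p$ and $\mu_t=(\rho_t,\rho_tv_t)=\Sg_t\bar\mu$.
\begin{enumerate}[(a)]
\item $\Sg_t$ is a semigroup in $\cV_p$ satisfying \eqref{eq:NS1}. The curve $t\mapsto\mu_t$ is right-continuous for $D_p$, and continuous outside an at most countable set $\cT$.
\item If $D_p(\bar\mu^n,\bar\mu)\to0$, then $W_p(\rho^n_t,\rho_t)\to0$ and $\rho^n_tv^n_t\rightharpoonup\rho_tv_t$ for every $t$, and $D_p(\mu^n_t,\mu_t)\to0$ for $t\notin\cT$. In particular, $\Sg_t$ is the only extension of the discrete dynamics with this property.
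\item For every nonnegative $\eta\in C_c(\R)$,
\begin{equation}\label{eq:energy}
 \int_0^\infty\!\!\int_\R\eta\,v_t^2\dd\rho_t\dd t\le\|\eta\|_{L^1(\R)}\|\bar V\|_1 .
\end{equation}
The curve $\mu_t$ solves \eqref{eq:Euler} in the sense of distributions. For $t>0$ it satisfies the Oleinik condition $v_t(y)-v_t(x)\le(y-x)/t$ for $\rho_t$-a.e.\ $x\le y$.
\end{enumerate}
\end{theorem}

\begin{remark}[Particle approximation]\label{rem:approx}
Let $\bar X^N,\bar V^N$ be the averages of $\bar X,\bar V$ on $N$ equal cells of $(0,1)$. If $\bar X$ has the same mean on two adjacent cells, then $\bar X$, and hence $\bar V$, is constant on their union. So $(\bar X^N,\bar V^N)$ is the Lagrangian pair of a discrete datum, and these data converge to $\bar\mu$ in $\cV_p$.

If $\bar\rho$ has compact support and $\bar v$ has bounded variation, the initial $D_1$ error is $O(N^{-1})$. Theorem \ref{thm:one} then gives $\int_0^TU_1(\mu^N_t,\mu_t)\dd t=O(N^{-1}\log N)$.
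\end{remark}

\section{Projections, averages, and collision trees}\label{sec:tools}

\subsection*{The projection in $L^1$}

\begin{lemma}\label{le:proj}
Let $f,h\in L^1(0,1)$ and $g=\Pj f$.
\begin{enumerate}[(a)]
\item $\|\Pj f-\Pj h\|_p\le\|f-h\|_p$ for every $p\ge1$. If $f$ is constant on an open interval, so is $g$.
\item $g=\E_gf$.
\item If $Y\in\K$ and $\Omega_Y\subset\Omega_g$, then $\Pj(\E_Yf)=g$.
\end{enumerate}
\end{lemma}

\begin{proof}
For functions in $L^2$, (a) is \cite[Theorem 3.1 and Corollary 3.5]{NS}. In general, let $f_n$ be the truncation of $f$ at the levels $\pm n$. Then $(\Pj f_n)$ is a Cauchy sequence in $L^1$ and its primitives converge uniformly to $F^{**}$, so $\Pj f_n\to g$ in $L^1$. This gives (a).

The envelope $F^{**}$ agrees with $F$ at $0$ and $1$ and is affine on each component of $\{F>F^{**}\}$. Hence $F=F^{**}$ on $[0,1]\setminus\Omega_g$. It follows that $f=g$ a.e.\ on this set, and that $f$ and $g$ have the same mean on each component of $\Omega_g$. This is (b).

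The primitive $\tilde F$ of $\E_Yf$ is obtained from $F$ by linear interpolation on the components of $\Omega_Y$. Thus $\tilde F\ge F^{**}$, with equality outside $\Omega_g$. Since $F^{**}$ is affine on the components of $\Omega_g$, every convex minorant of $\tilde F$ lies below $F^{**}$. Therefore $\tilde F^{**}=F^{**}$.
\end{proof}

\subsection*{Backward martingales}
In the rest of this section $(X,V)$ is a discrete solution. Its \emph{clusters} at time $t$ are the components of $\Omega_{X(t)}$; we disregard endpoints of intervals. Clusters only merge, so $\E_s\E_t=\E_t\E_s=\E_t$ for $s\le t$. We also have
\[
 X(t)=\E_t(\bar X+t\bar V)=\bar X+\int_0^tV(t')\dd t'.
\]
Consequently, for $s\le t$,
\begin{equation}\label{eq:G}
 \begin{gathered}
 (t-s)V(t)=X(t)-X(s)+G(t),\\
 G(t):=X(s)-\E_tX(s)=\int_s^t\big(V(t)-V(t')\big)\dd t'.
 \end{gathered}
\end{equation}
Since the $\E_t$ are nested contractions,
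\begin{equation}\label{eq:nest}
 \|(\E_{t}-\E_{t'})f\|_p\le2\|(\E_s-\E_{s'})f\|_p\qquad\text{if }s\le t\le t'\le s'.
\end{equation}

For $1<p<\infty$, Burkholder's inequality \cite{B} states that the differences $d_k$ of a finite martingale with final value $g$ satisfy $\|(\sum d_k^2)^{1/2}\|_p\le C_p\|g\|_p$. Combine it with Minkowski's inequality if $p\le2$, and with $\ell^2\subset\ell^p$ if $p\ge2$. For every monotone sequence of times $(t_k)$ we obtain
\begin{equation}\label{eq:cotype}
 \sum_k\|(\E_{t_k}-\E_{t_{k+1}})f\|_p^q\le C_{p,q}\|f\|_p^q,\qquad q\ge\max\{p,2\}.
\end{equation}

\subsection*{A packing condition for collisions}
For a pair $c=(L_c,R_c)$ of adjacent intervals, with $L_c$ on the left, we set
\[
 I_c:=L_c\cup R_c,\qquad [f]_c:=\av f{R_c}-\av f{L_c}.
\]
We denote by $S_c$ the shorter of the two intervals, or $L_c$ in case of a tie. Let $\Mx$ be the uncentred Hardy--Littlewood maximal operator on $(0,1)$, which is bounded in $L^p$ for $p>1$. Since $|I_c\setminus S_c|\ge|I_c|/2$,
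\begin{equation}\label{eq:max}
 |[f]_c|\le2\,|\av f{S_c}-\av f{I_c}|\le4\,\Mx f(w)\qquad\text{for }w\in S_c.
\end{equation}

Assume now that all collisions are \emph{binary}. We identify a collision with the pair $c$ of clusters that merge, and call its time $\tau_c$. Suppose that $c\ne c'$, $\tau_c\le\tau_{c'}$, and $S_c$ meets $S_{c'}$. Then $\tau_c<\tau_{c'}$ and
\begin{equation}\label{eq:tree}
 I_c\subset S_{c'},\qquad\text{so that}\qquad|I_{c'}|\ge2|I_c|.
\end{equation}
For an interval $J$ and $j\ge0$, let $\cC_j(J)$ be the set of collisions with $I_c\subset J$ and $2^{-j-1}<|I_c|/|J|\le2^{-j}$. By \eqref{eq:tree}, \emph{the intervals $S_c$, $c\in\cC_j(J)$, are pairwise disjoint}.

\begin{lemma}[Packing]\label{le:pack}
Let $0<a<1$ and $\kappa=\frac12\min\{a,1-a\}$. If $Y$ is integrable and nondecreasing on $J$, then
\[
 \sum_{c\in\cC_j(J)}|S_c|\,[Y]_c^a\le C_a\,2^{-\kappa j}\,|J|\,\av{|Y|}J^{\,a}.
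\]
\end{lemma}

\begin{proof}
By scaling we may take $J=(0,1)$ and $\|Y\|_1=1$. The sum equals $\int_0^1\Gamma^a\dd w$, where $\Gamma:=\sum_{c\in\cC_j(J)}[Y]_c\one_{S_c}$. Put $\lambda=2^{-j}$, $\eta=2\sqrt\lambda$ and $d(w)=\min\{w,1-w\}$.

The mean of $Y$ on any interval containing $w$ lies between $\av Y{(0,w)}$ and $\av Y{(w,1)}$, and these two numbers differ by at most $1/d(w)$. By \eqref{eq:max}, $\Gamma\le2/d$. Hence the region $\{d<\eta\}$ contributes at most $C_a\eta^{1-a}$. This finishes the proof if $\eta\ge\frac12$.

Otherwise, on $\{d\ge\eta\}$ we use $\Gamma(w)\le Y(w+\lambda)-Y(w-\lambda)$. Since $\lambda\le\eta/2$,
\[
 \int_\eta^{1-\eta}\Gamma\dd w\le2\lambda\big(Y(1-\eta/2)-Y(\eta/2)\big)\le\frac{8\lambda}\eta=4\sqrt\lambda .
\]
By Jensen's inequality this region contributes at most $(4\sqrt\lambda)^a$.
\end{proof}

The next proof is the usual stopping argument for Carleson's embedding theorem, with Lemma \ref{le:pack} as the packing condition.

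\begin{lemma}[Embedding]\label{le:carleson}
Let $1<p<2$, $0\le t_0<t_1$, and $f,Y\in L^p(0,1)$ with $Y$ nondecreasing. Then
\[
 \sum_{t_0<\tau_c\le t_1}|S_c|\,|[f]_c|\,[Y]_c^{p-1}
 \le C_p\,\|(\E_{t_0}-\E_{t_1})f\|_p\,\|Y-\E_{t_1}Y\|_p^{p-1}.
\]
\end{lemma}

\begin{proof}
Put $g=(\E_{t_0}-\E_{t_1})f$, $Z=Y-\E_{t_1}Y$ and $a=p-1$. For the collisions in the sum, $L_c$ and $R_c$ are unions of clusters at time $t_0$ and lie in a single cluster at time $t_1$. Hence $[f]_c=[g]_c$ and $[Y]_c=[Z]_c$. Moreover $Z$ is nondecreasing on each cluster at time $t_1$.

For $\lambda>0$, let $\cC^\lambda$ consist of the collisions in the sum with $|[g]_c|>4\lambda$. The maximal intervals among the $S_c$, $c\in\cC^\lambda$, are disjoint, and by \eqref{eq:max} they lie in $\{\Mx g>\lambda\}$. Let $J=S_{c'}$ be one of them. By \eqref{eq:tree}, every $c\ne c'$ with $S_c\subset J$ satisfies $I_c\subset J$. We estimate the term $c'$ by \eqref{eq:max}, and the others by Lemma \ref{le:pack} summed over $j$:
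\[
 \sum_{c\in\cC^\lambda,\ S_c\subset J}|S_c|\,[Z]_c^a
 \le4^a\int_J(\Mx Z)^a\dd w+C|J|\av{|Z|}J^{\,a}\le C\int_J(\Mx Z)^a\dd w .
\]
Summing over $J$ and integrating in $\lambda$, we get
\[
 \sum_{t_0<\tau_c\le t_1}|S_c|\,|[g]_c|\,[Z]_c^a\le C\int_0^1\Mx g\,(\Mx Z)^a\dd w\le C_p\|g\|_p\|Z\|_p^a.\qedhere
\]
\end{proof}

\begin{lemma}[Endpoint embedding]\label{le:log}
Let $1<r<\infty$, $K\ge1$ and $0<\delta<1$. Suppose that
\[
 \|f\|_1\le\delta,\qquad\|f-\E_1f\|_r\le K,\qquad Y\in\K,\qquad\|Y-\E_1Y\|_1\le2 .
\]
Then
\[
 \sum_{\tau_c\le1}|S_c|\,|[f]_c|\min\{1,[Y]_c/\delta\}\le C_r\,\delta\log(eK/\delta).
\]
\end{lemma}

\begin{proof}
Let $\cC_j$ be the union of the $\cC_j(J)$ over the clusters $J$ at time $1$. Let $\Sigma_j$ be the part of the sum with $c\in\cC_j$. We bound $\Sigma_j$ in two ways.

First, by \eqref{eq:max},
\[
 |S_c|\,|[f]_c|\le2\int_{S_c}|f|\dd w+2\frac{|S_c|}{|I_c|}\int_{I_c}|f|\dd w.
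\]
The intervals $I_c$, $c\in\cC_j$, that contain a given point are nested, and their lengths differ by a factor less than $2$. The corresponding $S_c$ are disjoint subsets of the largest one, so the ratios $|S_c|/|I_c|$ add up to at most $2$. Hence $\Sigma_j\le6\delta$.

Second, let $r'=r/(r-1)$ and note that $\min\{1,y/\delta\}\le\delta^{-1}y^{1/(2r')}$ for $y\ge0$. Put $g=f-\E_1f$ and $Z=Y-\E_1Y$. By \eqref{eq:max}, H\"older's inequality, and Lemma \ref{le:pack} with $a=\frac12$,
\begin{align*}
 \Sigma_j&\le\frac4\delta\|\Mx g\|_r\Big(\sum_{c\in\cC_j}|S_c|\,[Z]_c^{1/2}\Big)^{1/r'}\\
 &\le\frac{C_rK}\delta\Big(2^{-j/4}\sum_J|J|\av{|Z|}J^{1/2}\Big)^{1/r'}
 \le\frac{C_rK}\delta\,2^{-j/(4r')}.
\end{align*}
Use the first bound for $j<4r'\log_2(K/\delta^2)$ and the second for the remaining $j$.
\end{proof}

\section{The discrete system along a segment of data}\label{sec:discrete}

Divide $(0,1)$ into $N$ equal cells. Let $(\bar X^\ell,\bar V^\ell)$, $\ell=0,1$, be constant on each cell, with $\bar X^\ell$ strictly increasing from one cell to the next. For $\theta\in[0,1]$ set
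\[
 A:=\bar X^1-\bar X^0,\qquad B:=\bar V^1-\bar V^0,\qquad
 \bar X^\theta:=\bar X^0+\theta A,\qquad\bar V^\theta:=\bar V^0+\theta B.
\]
Let $X^\theta,V^\theta,\E^\theta_t$ be given by \eqref{eq:def}. From now on $c$ ranges over the finitely many pairs of adjacent intervals made of cells. Notice that $[\bar X^\theta]_c>0$.

We call the data \emph{generic} if $A\ne0$ and, at $\theta=0$,
\begin{equation}\label{eq:generic}
 [\bar X^\theta]_c\,[\bar V^\theta]_{c'}\ne[\bar X^\theta]_{c'}\,[\bar V^\theta]_c\qquad\text{whenever }c\ne c'.
\end{equation}
Distinct pairs give linear forms $[\,\cdot\,]_c$ that are not proportional, so generic data are dense. Both sides of \eqref{eq:generic} are polynomials in $\theta$. For generic data, therefore, \eqref{eq:generic} holds for all $\theta$ outside a finite set $\Theta_0$, to which we add $0$ and $1$. We assume genericity throughout this section.

\subsection*{Moving the collision times}
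By the convex envelope formula, a point of the grid separates two clusters of $X^\theta(t)$ if and only if $[\bar X^\theta+t\bar V^\theta]_c>0$ for all pairs $c$ that meet at that point. Thus \emph{$\E^\theta_t$ depends only on the signs of the numbers $[\bar X^\theta+t\bar V^\theta]_c$}. For each $t$, the continuous map $\theta\mapsto X^\theta(t)$ is then piecewise affine, and
\begin{equation}\label{eq:dtheta}
 \partial_\theta X^\theta(t)=\E^\theta_t(A+tB)\qquad\text{for all but finitely many }\theta.
\end{equation}

If the clusters $L_c,R_c$ collide at time $t$, then $[\bar X^\theta+t\bar V^\theta]_c=0$. For $\theta\notin\Theta_0$, at most one of these numbers vanishes at any given time, so all collisions are binary. The relative speed $u_c$ and the time $\tau_c$ of a collision satisfy
\begin{equation}\label{eq:tau}
 u_c=-[\bar V^\theta]_c>0,\qquad\tau_c=\frac{[\bar X^\theta]_c}{u_c},\qquad
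 \frac{\mathrm d\tau_c}{\mathrm d\theta}=\frac{[A+\tau_cB]_c}{u_c}.
\end{equation}

\begin{lemma}[Variation along the segment]\label{le:var}
Let $\varphi:[0,\infty)\to[0,\infty)$ be continuous, concave and nondecreasing, with $\varphi(0)=0$, and let $\Phi(x)=\int_0^x\varphi(|y|)\dd y$. Fix $0\le s<t_0<t_1$ and put $G^\theta(t)=X^\theta(s)-\E^\theta_tX^\theta(s)$. Then
\[
 \int_{t_0}^{t_1}\big\|\Phi(G^1(t))-\Phi(G^0(t))\big\|_1\frac{\mathrm dt}{t-s}
 \le\int_0^1\big(\mathcal R^\theta+4\mathcal J^\theta\big)\dd\theta,
\]
where
\begin{align*}
 \mathcal R^\theta&:=\int_{t_0}^{t_1}\big\|\varphi(|G^\theta(t)|)\,(\E^\theta_s-\E^\theta_t)(A+sB)\big\|_1\frac{\mathrm dt}{t-s},\\
 \mathcal J^\theta&:=\sum_{t_0<\tau_c<t_1}|S_c|\,|[A+\tau_cB]_c|\,\varphi\big([X^\theta(s)]_c\big),
\end{align*}
and the sum runs over the collisions of $X^\theta$.
\end{lemma}

\begin{proof}
Discard the finitely many $t$ at which $[\bar X^\theta+t\bar V^\theta]_c=0$ for some $c$ and some $\theta\in\Theta_0$. Fix any other $t\in(t_0,t_1)$. Each affine function $\theta\mapsto[\bar X^\theta+t\bar V^\theta]_c$ has at most one zero in $[0,1]$. At such a zero it changes sign, and none of the other functions vanishes.

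Between these zeros $\E^\theta_t$ is constant. There \eqref{eq:dtheta} gives $\partial_\theta G^\theta(t)=(\E^\theta_s-\E^\theta_t)(A+sB)$, which accounts for $\mathcal R^\theta$.

At a zero $\theta$, the sign patterns on the two sides of $\theta$ are those of $X^\theta$ just before and just after time $t$, in some order. Hence $\Phi(G^\theta(t))$ jumps in $\theta$ only if $c$ is a collision of $X^\theta$ with $\tau_c=t$. The $L^1$ norm of the jump is then
\[
 j_c:=\big\|\Phi(G^\theta(\tau_c))-\Phi(G^\theta(\tau_c-))\big\|_1 .
\]

To estimate $j_c$, write $Y=X^\theta(s)$, and choose $y$ with $Y\le y$ on $L_c$ and $Y\ge y$ on $R_c$. The jump vanishes outside $I_c$. On $L_c$, the function $G^\theta$ passes from $Y-\av Y{L_c}$ to $Y-\av Y{I_c}$. These two functions differ by the constant $[Y]_c|R_c|/|I_c|$. Both are bounded in modulus by $|Y-y|+[Y]_c$, whose mean on $L_c$ is at most $2[Y]_c$. By Jensen's inequality and $\varphi(2x)\le2\varphi(x)$, the contribution of $L_c$ is at most
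\[
 2\,\frac{|L_c||R_c|}{|I_c|}\,[Y]_c\,\varphi([Y]_c).
\]
The same bound holds for $R_c$. Since $[Y]_c=[\bar X^\theta+s\bar V^\theta]_c=(\tau_c-s)u_c$, we obtain
\[
 \frac{j_c}{\tau_c-s}\le4\,|S_c|\,u_c\,\varphi([Y]_c).
\]

It remains to integrate in $t$. The linear fractional function $\tau_c(\theta)$ is either injective, or constant with a discarded value. So we may change variables $t=\tau_c(\theta)$ in each jump term. By \eqref{eq:tau} the factor $u_c$ cancels, and we are left with $4\int_0^1\mathcal J^\theta\dd\theta$.
\end{proof}

\subsection*{The discrete estimates}

\begin{proposition}\label{prop:discrete}
Theorems \ref{thm:main} and \ref{thm:one} hold for generic data, with $M=T=1$ and with constants independent of $N$.
\end{proposition}

\begin{proof}
Write $\Delta(t):=V^1(t)-V^0(t)$, so that $\|\Delta(t)\|_p\le2$. In Steps 1--3 we may assume that $\alpha=\|A\|_p\in(0,1)$ and $\beta=\|B\|_p<1$, since otherwise \eqref{eq:main} is trivial. Observe that $\|\bar V^\theta\|_p\le1$ for all $\theta$.

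\smallskip
\emph{Step 1: the case $q\ge\max\{p,2\}$, and all $q$ when $p\ge2$.}
Let $q\ge\max\{p,2\}$ and $h>0$. Apply \eqref{eq:cotype} to $t_k=t+kh$ and integrate over $t\in(0,h)$:
\begin{equation}\label{eq:shift}
 \int_0^\infty\|(\E^\theta_t-\E^\theta_{t+h})f\|_p^q\dd t\le Ch\|f\|_p^q .
\end{equation}
Let $Q^\theta(t):=h^{-1}(X^\theta(t+h)-X^\theta(t))$, the mean of $V^\theta$ on $(t,t+h)$. By \eqref{eq:nest} and \eqref{eq:shift}, the norm of $V^\theta-Q^\theta$ in $L^q(0,1;L^p)$ is at most $Ch^{1/q}$. By \eqref{eq:dtheta},
\[
 Q^1(t)-Q^0(t)=\int_0^1\Big(h^{-1}(\E^\theta_{t+h}-\E^\theta_t)(A+tB)+\E^\theta_{t+h}B\Big)\dd\theta.
\]
Minkowski's inequality and \eqref{eq:shift}, applied to $A$ and to $B$, now give
\[
 \|\Delta\|_{L^q(0,1;L^p)}\le C\big(h^{1/q}+h^{1/q-1}(\alpha+\beta)+\beta\big).
\]
The choice $h=\alpha+\beta$ proves \eqref{eq:main}. If $p\ge2$ and $q<p$, the claim follows from the case $q=p$ by H\"older's inequality.

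\smallskip
\emph{Step 2: one dyadic time interval, for $1<p<2$.}
Fix $0<s\le\frac14$ and set
\[
 \gamma^\theta:=\|(\E^\theta_s-\E^\theta_{4s})\bar V^\theta\|_p\le2,\qquad
 \sigma^\theta:=\|(\E^\theta_s-\E^\theta_{4s})A\|_p\le2\alpha .
\]
By \eqref{eq:G} and \eqref{eq:nest}, $\|G^\theta(t)\|_p\le6s\gamma^\theta$ for $s\le t\le4s$. We apply Lemma \ref{le:var} with $t_0=2s$, $t_1=4s$ and $\varphi(x)=x^{p-1}$. We estimate $\mathcal R^\theta$ by H\"older's inequality. We estimate $\mathcal J^\theta$ by Lemma \ref{le:carleson}, with $Y=X^\theta(s)$ and with $f=A$, $f=B$; here $Y-\E^\theta_{4s}Y=G^\theta(4s)$. Using \eqref{eq:nest}, we get
\[
 \mathcal R^\theta+\mathcal J^\theta\le C(\sigma^\theta+s\beta)(s\gamma^\theta)^{p-1}.
\]
For this $\varphi$ we have $|x-y|^p\le4|\Phi(x)-\Phi(y)|$. Therefore the function $H(t):=(G^1(t)-G^0(t))/(t-s)$ satisfies
\begin{equation}\label{eq:H}
 \int_{2s}^{4s}\|H(t)\|_p^p\dd t\le C\int_0^1(\sigma^\theta+s\beta)(\gamma^\theta)^{p-1}\dd\theta .
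\end{equation}
Furthermore, for $2s\le t\le4s$, the bound on $G^\theta$, \eqref{eq:G} and \eqref{eq:NS1} give
\begin{equation}\label{eq:H2}
 \|H(t)\|_p\le6(\gamma^0+\gamma^1),\qquad\|\Delta(t)-H(t)\|_p\le\frac{2\alpha}s+5\beta .
\end{equation}

\smallskip
\emph{Step 3: summation, for $1<p<2$ and $q<2$.}
Take $s=s_k:=2^{-k-2}$, $k\ge0$, and write $\gamma^\theta_k,\sigma^\theta_k$ for the corresponding quantities. The intervals $(2s_k,4s_k)$ partition $(0,1)$.

Suppose first that $q<p$. Since $\|\Delta-H\|_p$ is bounded by an absolute constant, \eqref{eq:H2} gives $\|\Delta-H\|_p^p\le C(\alpha+\beta)/s_k$. Together with \eqref{eq:H}, this yields $\int_{2s_k}^{4s_k}\|\Delta\|_p^p\dd t\le C(\alpha+\beta)$. By H\"older's inequality,
\[
 \int_0^1\|\Delta\|_p^q\dd t\le C\sum_{k\ge0}s_k^{1-q/p}(\alpha+\beta)^{q/p}\le C(\alpha+\beta)^{q/p}.
\]

Suppose now that $p\le q<2$, and let $n\ge1$ be the least integer with $2^{-n}\le\alpha$. The interval $(0,2^{-n})$ contributes at most $4\alpha$. On the rest of $(0,1)$, since $q>1$, the term $\Delta-H$ contributes at most
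\[
 C\sum_{k<n}s_k(\alpha/s_k+\beta)^q\le C(\alpha+\beta).
\]
By \eqref{eq:H} and \eqref{eq:H2}, the term $H$ contributes at most
\begin{equation}\label{eq:sum}
 C\beta+C\int_0^1\sum_{k<n}\sigma^\theta_k\,(\gamma^\theta_k)^{p-1}(\gamma^0_k+\gamma^1_k)^{q-p}\dd\theta .
\end{equation}
Apply \eqref{eq:cotype} with exponent $2$, separately to even and odd $k$. For every $\theta$ this gives $\sum_k(\gamma^\theta_k)^2\le C$ and $\sum_k(\sigma^\theta_k)^2\le C\alpha^2$. Since
\[
 \frac12+\frac{p-1}2+\frac{q-p}2+\Big(1-\frac q2\Big)=1,
\]
H\"older's inequality bounds the sum in \eqref{eq:sum} by $C\alpha n^{1-q/2}$. As $n\le C\log(e/\alpha)$, the proof of \eqref{eq:main} is complete.

\smallskip
\emph{Step 4: the endpoint.}
We may assume that $r<\infty$ and that $\delta:=\|A\|_1+\|B\|_1\in(0,1)$. Take $s=0$, $t_0=\delta$, $t_1=1$ and $\varphi(x)=\min\{1,x/\delta\}$. Then $|\Phi(x)-x|\le\delta/2$, and \eqref{eq:G} and \eqref{eq:NS1} give
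\[
 t\|\Delta(t)\|_1\le3\delta+\|\Phi(G^1(t))-\Phi(G^0(t))\|_1\qquad\text{for }0<t\le1.
\]
Also $\mathcal R^\theta\le2\delta\log(1/\delta)$, and the interval $(0,\delta)$ contributes at most $2\delta$. By Lemma \ref{le:var},
\begin{equation}\label{eq:end}
 \int_0^1\|\Delta\|_1\dd t\le C\delta\log(e/\delta)+4\int_0^1\mathcal J^\theta\dd\theta .
\end{equation}

We check the hypotheses of Lemma \ref{le:log} for $Y=\bar X^\theta$. By \eqref{eq:G}, $\|Y-\E^\theta_1Y\|_r\le2$. Clearly $\|B-\E^\theta_1B\|_r\le4$.

We have no bound on $\|A\|_r$, but monotonicity supplies a substitute. Let $m=\min\{\theta,1-\theta\}$. Both functions $Y\pm mA=\bar X^{\theta\pm m}$ are nondecreasing, so $m|A(w)-A(w')|\le|Y(w)-Y(w')|$. On each cluster $J$ at time $1$ it follows that
\[
 \int_J|A-\av AJ|^r\dd w\le\frac1{m^r|J|}\int_J\int_J|Y(w)-Y(w')|^r\dd w\dd w'
 \le\frac{2^r}{m^r}\int_J|Y-\av YJ|^r\dd w .
\]
Hence $\|A-\E^\theta_1A\|_r\le4/m$. Lemma \ref{le:log}, applied to $A$ and to $B$ with $K=4/m$, gives
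\[
 \mathcal J^\theta\le C_r\,\delta\log\frac{4e}{m\delta}.
\]
Since $\log(1/m)$ is integrable in $\theta$, \eqref{eq:end} yields \eqref{eq:one}.
\end{proof}

\section{Lagrangian solutions with integrable data}\label{sec:lagr}

\begin{lemma}\label{le:lagr}
Let $1\le p<\infty$, let $(\bar X,\bar V)$ be the Lagrangian pair of an element of $\cV_p$, and define $(X,V)$ by \eqref{eq:def}.
\begin{enumerate}[(a)]
\item For $0\le s\le t$ we have $\Omega_{X(s)}\subset\Omega_{X(t)}$ and
\[
 X(t)=\E_t(\bar X+t\bar V)=\Pj\big(X(s)+(t-s)V(s)\big),\qquad V(t)=\E_tV(s).
\]
\item $V$ is right-continuous in $L^p$, its set $\cT$ of discontinuity times is at most countable, and $X(t)=\bar X+\int_0^tV(t')\dd t'$.
\item If Lagrangian pairs $(\bar X^n,\bar V^n)$ converge to $(\bar X,\bar V)$ in $L^p\times L^p$, then $X^n(t)\to X(t)$ in $L^p$ for all $t$, and $V^n(t)\to V(t)$ in $L^p$ for $t\notin\cT$.
\end{enumerate}
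\end{lemma}

\begin{proof}
The convergence of $X^n(t)$ in (c) is immediate from Lemma \ref{le:proj}(a).

\emph{(a)} For $s=0$, the inclusion follows from Lemma \ref{le:proj}(a), because $\bar X+t\bar V$ is constant on the components of $\Omega_{\bar X}$.

Let $s>0$. For a discrete solution, \eqref{eq:G} gives $\frac{\mathrm d}{\mathrm dt}(X(t)/t)=-t^{-2}\E_t\bar X$, and $\E_t\bar X\in\K$. Hence $X(s)/s-X(t)/t\in\K$. By the approximation of Remark \ref{rem:approx}, the same is true for all data. On an interval where $X(s)$ is constant, $X(t)$ is then both nonincreasing and nondecreasing. This proves the inclusion, and with it $\E_t\E_s=\E_t$.

Lemma \ref{le:proj}(b) gives $X(t)=\E_t(\bar X+t\bar V)$. Therefore $X(s)+(t-s)V(s)=\E_s(\bar X+t\bar V)$, and Lemma \ref{le:proj}(c) concludes the proof of (a).

\emph{(b)} By Lemma \ref{le:proj}(a), $X$ is Lipschitz with values in $L^p$. Fix $s\ge0$ and $\eps>0$. Choose a bounded Lipschitz function $u$ with $\|V(s)-u(X(s))\|_p\le\eps$. For small $h>0$, the function $X(s)+hu(X(s))$ is nondecreasing, so it is fixed by $\Pj$. By (a),
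\[
 \|X(s+h)-X(s)-hV(s)\|_p\le2h\eps .
\]
Since $u(X(s+h))$ is fixed by $\E_{s+h}$, we also have
\[
 \|V(s+h)-V(s)\|_p\le2\|V(s)-u(X(s+h))\|_p\le2\eps+2\operatorname{Lip}(u)\|X(s+h)-X(s)\|_p .
\]
Thus $V$ is right-continuous and is the right derivative of $X$ at every time. The integral formula follows. A right-continuous map into a metric space has at most countably many discontinuities.

\emph{(c)} Let $t\notin\cT$ and $0<h<t$. Put $Q^n_\pm=\pm h^{-1}(X^n(t\pm h)-X^n(t))$, and define $Q_\pm$ in the same way from $X$. By (a), $\E^n_tQ^n_-=V^n(t)$ and $\E^n_tQ^n_+=Q^n_+$. Hence $\|V^n(t)-Q^n_+\|_p\le\|Q^n_--Q^n_+\|_p$, and
\[
 \limsup_{n\to\infty}\|V^n(t)-V(t)\|_p\le\|Q_--Q_+\|_p+\|Q_+-V(t)\|_p .
\]
By (b), the right-hand side tends to $0$ as $h\downarrow0$.
\end{proof}

\section{The continuous system and the optimality of the estimates}\label{sec:end}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:semigroup}}]
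Parts (a) and (b) follow from Lemmas \ref{le:proj} and \ref{le:lagr} and from the density of discrete data. For the weak convergence of the momenta, use the identity
\[
 \int_\R\zeta v^n_t\dd\rho^n_t=\int_0^1\zeta(X^n(t))\bar V^n\dd w,\qquad\zeta\in C_b(\R).
\]
The Oleinik condition follows from $tV(t)=X(t)-\E_t\bar X$ and $\E_t\bar X\in\K$.

For the rest of (c), consider first a discrete solution. Let $k\ge0$, $\psi(v)=(v-k)_+$ and $\zeta(x)=\int_{-\infty}^x\eta$. Between collisions, the function $I(t)=\int_0^1\zeta(X)\psi(V)\dd w$ has derivative $\int_0^1\eta(X)V\psi(V)\dd w$. At a collision, $\int_0^1\psi(V)\dd w$ decreases by convexity, and $I$ decreases by at most $\|\eta\|_{L^1}$ times as much. Since $0\le I(t)\le\|\eta\|_{L^1}\int_0^1\psi(V(t))\dd w$, we obtain
\[
 \int_0^\infty\!\!\int_0^1\eta(X)V\psi(V)\dd w\dd t\le\|\eta\|_{L^1}\int_0^1\psi(\bar V)\dd w .
\]
Adding the same inequality for the reflected solution gives
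\begin{equation}\label{eq:tail}
 \int_0^\infty\!\!\int_0^1\eta(X)\,|V|\,(|V|-k)_+\dd w\dd t\le\|\eta\|_{L^1}\int_0^1(|\bar V|-k)_+\dd w .
\end{equation}

Now approximate $\bar\mu$ in $\cV_p$ by discrete data. By Lemma \ref{le:lagr}(c), $(X^n,V^n)\to(X,V)$ in $L^1((0,T)\times(0,1))$ for every $T$. The case $k=0$ of \eqref{eq:tail} and Fatou's lemma give \eqref{eq:energy}.

Since $v^2\le2|v|(|v|-k)_+$ for $|v|\ge2k$, \eqref{eq:tail} also shows that the functions $\eta(X^n)(V^n)^2$ are uniformly integrable on $(0,T)\times(0,1)$. By Vitali's theorem we can pass to the limit in the weak form of \eqref{eq:Euler}, which the discrete solutions satisfy.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems \ref{thm:main} and \ref{thm:one}}]
Normalize $M=T=1$ and average both data on $N$ equal cells. This does not increase any $L^r$ norm of the velocities. An arbitrarily small perturbation makes the positions strictly increasing and the data generic, while keeping the velocities in the relevant unit ball.

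We thus obtain generic data converging to the given ones in $L^p\times L^p$. By Lemma \ref{le:lagr}(c), the velocities converge in $L^p$ for all but countably many times. The right-hand sides of \eqref{eq:main} and \eqref{eq:one} are continuous in $(\alpha,\beta)$. The estimates now follow from Proposition \ref{prop:discrete} by dominated convergence.
\end{proof}

\subsection*{Examples}
Given a discrete datum $(\bar X,\bar V)$ and $0<h\le1$, we compare it with one of two perturbations.
\begin{itemize}
\item The \emph{delay} is $(\bar X-h\bar V,\bar V)$. In all the examples below the particles remain strictly ordered, so every collision is postponed by $h$. The initial distances are $W_p=h\|\bar V\|_p$ and $U_p=0$.
\item The \emph{slowdown} is $(\bar X,\bar V/(1+h))$. Every collision time is multiplied by $1+h$. The initial distances are $W_p=0$ and $U_p\le h\|\bar V\|_p$.
\end{itemize}
In both cases, a collision at a time $\tau\ge\frac14$ is postponed by at least $h/4$. Let $0<\eps\le1$.

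\begin{example}[One pair]\label{ex:two}
Two particles of mass $\frac12$ and velocities $\pm1$ collide at time $\frac14$. For either perturbation with $h=\eps$, we have $U_p\ge\frac12$ on $(\frac14,\frac14+\frac\eps4)$. Hence $\int_0^1U_p^q\dd t\ge2^{-q-2}\eps$.
\end{example}

\begin{example}[Many pairs]\label{ex:many}
Let $n=\lceil1/\eps\rceil$. Take $n$ pairs of particles of mass $\frac1{2n}$ and velocities $\pm1$, with the pairs far apart from each other. Let the $k$-th pair collide at time $\tau_k=\frac14+\frac{k-1}{4n}$, and use either perturbation with $h=1/n\le\eps$.

On $(\tau_k,\tau_k+\frac1{4n})$ the $k$-th pair is at rest in one solution and still moving in the other. Thus $U_p\ge\frac12n^{-1/p}$ a.e.\ on $(\frac14,\frac12)$, also for $p=\infty$. In particular $\int_0^1U_p^q\dd t\ge c_q\,\eps^{q/p}$.
\end{example}

\begin{example}[A dyadic cascade]\label{ex:cascade}
Let $\eps\le\frac14$ and $n=\lfloor\log_4(1/\eps)\rfloor$. For $1\le k\le n$, let $r_k$ equal $1$ on the left half and $-1$ on the right half of every dyadic interval of length $2^{1-k}$. Set
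\[
 Z_k:=\big\{|r_1+\dots+r_j|\le2\sqrt n\ \text{ for all }j<k\big\},\qquad
 d_k:=\frac{r_k\one_{Z_k}}{3\sqrt n}.
\]
Then $|\sum_kd_k|\le1$. Kolmogorov's inequality gives $|Z_k|\ge\frac34$, so that $\|d_k\|_p\ge1/(4\sqrt n)$.

We claim that, for any positive times with $\tau_k>\sum_{j>k}\tau_j$,
\[
 X(t)=-\sum_{k}(\tau_k-t)_+\,d_k,\qquad V(t)=\sum_{\tau_k>t}d_k
\]
is a sticky particle evolution. Indeed, let $w<w'$, and let $k$ be the first index with $d_k(w)\ne d_k(w')$; if there is none, the two labels belong to the same particle. Then $w$ and $w'$ lie in the two halves of one dyadic interval of length $2^{1-k}$ contained in $Z_k$. Therefore
\[
 X(t,w')-X(t,w)\ge\frac2{3\sqrt n}\Big((\tau_k-t)_+-\sum_{j>k}(\tau_j-t)_+\Big)>0\qquad\text{for }t<\tau_k,
\]
whereas $X(t,w')=X(t,w)$ for $t\ge\tau_k$. So the two halves merge exactly at time $\tau_k$. Momentum is conserved, because $d_k$ has zero mean on their union. This proves the claim.

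Both sequences $\tau_k=4^{-k}$ and $\tau_k=4^{-k}+\eps$ are admissible, since $\eps\le4^{-n}$. The second datum is the delay of the first with $h=\eps$. The velocities differ by $d_k$ on the disjoint intervals $(4^{-k},4^{-k}+\eps)$. Hence
\[
 \int_0^1U_p^q\dd t\ge4^{-q}\,\eps\,n^{1-q/2}.
\]
\end{example}

\begin{example}[A light projectile]\label{ex:proj}
Let $n\ge1$ and $m_k=2^{k-n}$ for $0\le k\le n$. A particle with labels $(0,m_0)$ and velocity $1$ runs into particles at rest with labels $(m_{k-1},m_k)$, $k=1,\dots,n$. After $k$ collisions, $V=(m_0/m_k)\one_{(0,m_k)}$. Place the targets so that the $k$-th collision occurs at $\tau_k=\frac14+\frac{k-1}{4n}$.

Use either perturbation with $h=1/n$. The nonzero initial distance, for $p=1$, is at most $2^{-n}/n$. On $(\tau_k,\tau_k+\frac1{4n})$, the $k$-th target has speed $m_0/m_k$ in one solution and is at rest in the other. Its mass is $m_k/2$, so
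\[
 U_1\ge2^{-n-1}\qquad\text{a.e.\ on }(\tfrac14,\tfrac12).
\]
\end{example}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:sharp}}]
Each modulus is bounded by a constant times the larger of its values at $(\alpha,0)$ and $(0,\beta)$. It therefore suffices to treat $(\alpha,\beta)=(\eps,0)$, by a delay, and $(\alpha,\beta)=(0,\eps)$, by a slowdown.

\emph{(a)} For $q<p$ use Example \ref{ex:many}. For $q\ge p$ use Example \ref{ex:two}, except when $q<2$ and $(\alpha,\beta)=(\eps,0)$ with $\eps\le\frac14$. In that case use Example \ref{ex:cascade}.

\emph{(b)} In Example \ref{ex:proj}, take the least $n\ge1$ with $2^{-n}/n\le\eps$. Then $2^{-n}\ge n\eps/4$ and $n\ge c\log(e/\eps)$. Hence $\int_0^1U_1\dd t\ge2^{-n-3}\ge c'\eps\log(e/\eps)$.

\emph{(c)} For $p=\infty$ use Example \ref{ex:many}. For $p=1$, multiply the positions and velocities of Example \ref{ex:proj} by $2^n$. The velocities then have $L^1$ norm at most $1$, the initial distances are at most $1/n$, and $U_1\ge\frac12$ a.e.\ on $(\frac14,\frac12)$.
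\end{proof}

\end{document}
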